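# First crossings suffice: a short proof that the Brownian continuum is not the pseudo-arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casse and Curien proved that the random continuum which Kiss and Solecki built from independent Brownian motions is almost surely not hereditarily indecomposable. We give a simpler proof. We take two overlapping intervals and repeatedly replace each by the time interval of its first crossing. Three lengths determine whether the intervals keep overlapping and stay bounded. By Brownian scaling, each of these lengths is squared at every step, up to a random factor of fixed law. One application of Markov's inequality finishes the proof.

## 1. The theorem and previous work

A *continuum* is a nonempty compact connected metric space. It is *decomposable* if it is the union of two proper subcontinua, and *hereditarily indecomposable* if it has no decomposable subcontinuum. The pseudo-arc is the unique nondegenerate hereditarily indecomposable chainable continuum [1].

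Let $B_1,B_2,\dots$ be independent two-sided Brownian motions. Given compact intervals $J_n$ with $B_n(J_{n+1})=J_n$, write
$$
\varprojlim J_n=\{(x_n)_{n\ge1} : x_n\in J_n \text{ and } B_n(x_{n+1})=x_n \text{ for all } n\}.
$$
With the product topology, this is a continuum [7, Theorem 2.4].

Kiss and Solecki [5, Theorem 1] proved that almost surely the Hausdorff limits
$$
I_n=\lim_{m\to\infty} B_n\circ\cdots\circ B_m([0,1]) \tag{1}
$$
exist and are nondegenerate compact intervals with $B_n(I_{n+1})=I_n$. The limits are unchanged if $[0,1]$ is replaced by any other nondegenerate compact interval containing $0$. They showed that the continuum
$$
\mathcal C=\varprojlim I_n
$$
is almost surely indecomposable, and asked whether it is the pseudo-arc. Casse and Curien answered the question.

**Theorem** (Casse–Curien [2]). *Almost surely, $\mathcal C$ is not hereditarily indecomposable. In particular, it is not the pseudo-arc.*

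The proof in [2] is the only previous one I know of. It constructs two sequences of overlapping intervals near $0$, in four steps:

1. Define Brownian crossings of "good shape", and use the support theorem to show that they have positive probability.
2. Use the independence of successive crossings, with a bound on the time needed to make many of them, to find a good one early.
3. Balance the number of trials against the available time, along the scales $\varepsilon^{(5/4)^n}$.
4. Obtain the required intervals as limits of nested images.

**What is new.** The contribution of this note is a proof that needs none of these four steps. We always take the *first* crossing, whatever its shape, so the intervals are given by an explicit recursion. This works because, if the right endpoints of two intervals are close relative to the lengths of the intervals, then the right endpoints of their first crossings are typically much closer in the same sense.

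The proof uses the facts above that define $\mathcal C$, together with recurrence, scaling, the strong Markov property and the reflection principle for Brownian motion [6, Chapters 1–2]. It uses no result of [2].

**Credit for ideas.** The plan of pulling overlapping intervals back along crossings near $0$ comes from [2]. Geometrically weighted products, and the expectations of their logarithms, are used in [3] and [5] to study forward images of intervals. A similar rescaling of logarithms is familiar for compositions of stable subordinators, that is, for Neveu's branching process; see [4, Section 4.2].

## 2. First crossings

Let $B$ be a Brownian motion started at $0$. Almost surely it reaches every positive level. For $0\le x<y$, put
$$
T(x)=\min\{t\ge0: B(t)=x\},\qquad L(x,y)=\max\{t\in[0,T(y)]: B(t)=x\}.
$$
We call the time interval $[L(x,y),T(y)]$ the *first crossing* of $[x,y]$ by $B$. It is again a nondegenerate interval in $[0,\infty)$. By the intermediate value theorem, $B$ maps it onto $[x,y]$, sending its left endpoint to $x$ and its right endpoint to $y$.

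**Lemma.** *Let $\tau=T(1)$ and $\sigma=T(1)-L(0,1)$. For fixed $0\le x<y$,*
$$
\frac{T(y)-T(x)}{(y-x)^2}\overset{d}{=}\tau,\qquad \frac{T(y)-L(x,y)}{(y-x)^2}\overset{d}{=}\sigma. \tag{2}
$$
*Moreover, $\log\tau$ and $\log\sigma$ are integrable.*

*Proof.* Both identities follow from the strong Markov property at $T(x)$ and scaling. By the reflection principle, $\tau\overset{d}{=}N^{-2}$ with $N$ standard normal, so $\log\tau$ is integrable.

Since $\sigma\le\tau$, it remains to control the lower tail of $\sigma$. After time $T(1/2)$, wait until $B$ hits $0$ or $1$. With probability $1/2$ it hits $0$ first, and the search for the first crossing of $[0,1]$ starts afresh. Otherwise $\sigma\ge T(1)-T(1/2)$, and the unconditional law of this difference is that of $\tau/4$. So the strong Markov property gives
$$
\mathbb P(\sigma\le t)\le\tfrac12\,\mathbb P(\sigma\le t)+\mathbb P(\tau/4\le t).
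$$
Hence $\mathbb P(\sigma\le t)\le2\,\mathbb P(\tau/4\le t)$. Setting $t=e^{-s}$ and integrating over $s>0$ yields $\mathbb E\log^+(1/\sigma)\le2\,\mathbb E\log^+(4/\tau)<\infty$. ∎

## 3. Proof of the theorem

Fix $0<\varepsilon<1$ and set
$$
U_1=[0,\ \varepsilon-\varepsilon^2/2],\qquad V_1=[\varepsilon/2,\ \varepsilon].
$$
Let $U_{n+1}$ and $V_{n+1}$ be the first crossings of $U_n$ and $V_n$ by $B_n$. Thus $B_n(U_{n+1})=U_n$ and $B_n(V_{n+1})=V_n$.

Write $U_n=[a_n,c_n]$ and $V_n=[b_n,d_n]$. Higher levels are reached later, so $c_n<d_n$ for all $n$. Put
$$
r_n=\frac{d_n-c_n}{d_n-b_n}>0 .
$$
Note that $d_1=r_1=\varepsilon$, and that $r_n\le1$ means exactly that $c_n\in V_n$.

**Step 1: with high probability, the intervals always meet and stay in $[0,1]$.** Consider the ratios
$$
\alpha_n=\frac{d_{n+1}}{d_n^{\,2}},\qquad
\beta_n=\frac{d_{n+1}-c_{n+1}}{(d_n-c_n)^2},\qquad
\gamma_n=\frac{d_{n+1}-b_{n+1}}{(d_n-b_n)^2}.
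$$
The intervals $U_n,V_n$ depend only on $B_1,\dots,B_{n-1}$, so they are independent of $B_n$. Conditioning on them and applying (2), we see that $\alpha_n$ and $\beta_n$ have the law of $\tau$, and $\gamma_n$ has the law of $\sigma$. Therefore
$$
S=\sum_{n\ge1}2^{-n}\bigl(|\log\alpha_n|+|\log\beta_n|+|\log\gamma_n|\bigr)
$$
has mean $M=2\,\mathbb E|\log\tau|+\mathbb E|\log\sigma|$, which is finite and does not depend on $\varepsilon$. By Markov's inequality, the event $G_\varepsilon=\{S\le\log(1/\varepsilon)\}$ satisfies
$$
\mathbb P(G_\varepsilon)\ge1-\frac{M}{\log(1/\varepsilon)}. \tag{3}
$$

Now $d_{n+1}=\alpha_nd_n^2$ and $r_{n+1}=(\beta_n/\gamma_n)\,r_n^2$. Taking logarithms and telescoping gives
$$
2^{-n}\log d_{n+1}=\log\varepsilon+\sum_{k=1}^n2^{-k}\log\alpha_k,
\qquad
2^{-n}\log r_{n+1}=\log\varepsilon+\sum_{k=1}^n2^{-k}\log\frac{\beta_k}{\gamma_k}.
$$
Both right-hand sides are at most $\log\varepsilon+S$. So on $G_\varepsilon$ we have $d_n\le1$ and $r_n\le1$ for all $n$. In other words,
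$$
U_n\cup V_n\subset[0,1]\quad\text{and}\quad c_n\in U_n\cap V_n\qquad\text{for all }n. \tag{4}
$$

**Step 2: property (4) gives a decomposable subcontinuum.** Assume (4). For all $m\ge n$,
$$
U_n\cup V_n=B_n\circ\cdots\circ B_m(U_{m+1}\cup V_{m+1})\subset B_n\circ\cdots\circ B_m([0,1]).
$$
Letting $m\to\infty$ and using (1), we get $U_n\cup V_n\subset I_n$. Hence $X=\varprojlim U_n$ and $Y=\varprojlim V_n$ are subcontinua of $\mathcal C$.

Each $B_n$ sends the endpoints of a first crossing to the corresponding endpoints of the interval crossed. Together with (4), $a_1\notin V_1$ and $d_1\notin U_1$, this shows that
$$
(c_n)_{n\ge1}\in X\cap Y,\qquad (a_n)_{n\ge1}\in X\setminus Y,\qquad (d_n)_{n\ge1}\in Y\setminus X .
$$
Thus $X\cup Y$ is a subcontinuum of $\mathcal C$, and it is the union of its proper subcontinua $X$ and $Y$.

By (3), the event $\bigcup_{k\ge2}G_{1/k}$ has probability one. So almost surely $\mathcal C$ has a decomposable subcontinuum. ∎

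## 4. A complement: first crossings always work

The proof of the theorem is complete. The same computation also shows that iterated first crossings give a decomposable continuum from any fixed starting interval, without any selection of shapes.

**Proposition.** *Fix $0\le a<d$. Let $J_1=[a,d]$, and let $J_{n+1}$ be the first crossing of $J_n$ by $B_n$. Then $\varprojlim J_n$ is almost surely decomposable.*

*Proof.* For $0<\varepsilon<1$, put $b=(a+d)/2$ and $c=d-\varepsilon(d-b)$. Run the construction of Section 3 from $U_1=[a,c]$ and $V_1=[b,d]$. Again $r_1=\varepsilon$. So with probability at least $1-M/\log(1/\varepsilon)$, we have $c_n\in V_n$ for all $n$. We work on this event.

We claim that $a_n<b_n$ and $J_n=[a_n,d_n]$ for all $n$. This is clear for $n=1$. If it holds for $n$, then $B_n\ge b_n>a_n$ on $[b_{n+1},d_{n+1}]$, an interval containing $c_{n+1}$. The last visit of $B_n$ to $a_n$ before $d_{n+1}$ therefore precedes $b_{n+1}$, and is also the last such visit before $c_{n+1}$. This proves the claim for $n+1$.

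It follows that $J_n=U_n\cup V_n$. So a point $(x_n)$ of $\varprojlim J_n$ satisfies $x_n\in U_n$ for infinitely many $n$, or $x_n\in V_n$ for infinitely many $n$. Applying the maps $B_n$, we see that the same alternative holds for all $n$. Hence $\varprojlim J_n=X\cup Y$, where $X=\varprojlim U_n$ and $Y=\varprojlim V_n$. As in Step 2, neither of $X,Y$ contains the other. Letting $\varepsilon\to0$ completes the proof. ∎
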